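# A barrier proof of the optimal boundary gradient estimate for harmonic maps from RCD spaces to CAT(0) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhu proved that the gradient of a harmonic map from a domain in an $\mathrm{RCD}(K,N)$ space to a $\mathrm{CAT}(0)$ space, with Lipschitz boundary data, grows at most logarithmically at the boundary. They assume an exterior ball condition and a perimeter bound. Their proof uses Dirichlet heat kernels, Green functions and a new Gauss–Green formula. We replace this analysis with one application of the maximum principle to an explicit function of two distances. The perimeter bound is not needed, and the constant is scale invariant.

## 1. Introduction

### Setting

Let $(X,d,\mathfrak m)$ be an $\mathrm{RCD}(K,N)$ space with $K\in\mathbb R$, $1<N<\infty$ and $\operatorname{supp}\mathfrak m=X$. Such a space is proper and geodesic. Let $\Omega\subset X$ be a nonempty bounded open set with $\mathfrak m(X\setminus\Omega)>0$. We write
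$$
D=\operatorname{diam}\Omega,\qquad \delta(x)=d(x,\partial\Omega),\qquad d_z=d(z,\cdot),\qquad K^-=\max\{-K,0\}.
$$
We say that $\Omega$ has an *exterior ball of radius $R$* at $p\in\partial\Omega$ if there is $q\in X$ with $d(p,q)=R$ and $B_R(q)\cap\Omega=\emptyset$.

Let $(Y,d_Y)$ be a complete $\mathrm{CAT}(0)$ space and let $u_0:\overline\Omega\to Y$ be Lipschitz. The *harmonic map with boundary data $u_0$* is the minimizer of the Korevaar–Schoen energy among maps $u\in W^{1,2}(\Omega,Y)$ with
$$
d_Y(u,u_0)\in W^{1,2}_0(\Omega).
$$
It exists and is unique [7, Theorem 6.4]. It has a locally Lipschitz representative [5, 10], which we always use.

**Theorem.** *Suppose that $\Omega$ has an exterior ball of radius $R>0$ at every boundary point. Let $u_0:\overline\Omega\to Y$ be $L$-Lipschitz, and let $u$ be the harmonic map with boundary data $u_0$. Then*
$$
\operatorname{Lip}u(x):=\limsup_{y\to x}\frac{d_Y(u(x),u(y))}{d(x,y)}\le cL\,\ln\frac{2eD}{\delta(x)}\qquad\text{for every }x\in\Omega, \tag{1}
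$$
*where $c$ depends only on $N$, $K^-D^2$ and $D/R$.*

### Previous results

The logarithm in (1) goes back to Hardy and Littlewood. It cannot be removed even for harmonic functions on a disc; see [13, Example 1.9]. Hile and Stanoyevitch [8] proved (1) for harmonic functions on $C^2$ Euclidean domains.

For $\mathrm{CAT}(0)$ targets and Lipschitz data, Serbinowski [11] proved $C^{1-\varepsilon}$ regularity up to the boundary on $C^1$ Riemannian domains. Zhang and Zhu [12] proved the same regularity on RCD domains with uniform exterior balls.

Estimate (1) in the present setting is the main theorem of Zhang and Zhu [13, Theorem 1.8]. They assume in addition that $\Omega$ is *perimetrically regular*: it has finite perimeter, and
$$
\operatorname{Per}_\Omega(B_t(p))\le C_0\,\mathfrak m(B_t(p))/t\qquad (p\in\partial\Omega,\ 0<t<D).
$$
Their constant depends on $K,N,D,R$ and also on $\mathfrak m(\Omega)$, $\operatorname{Per}_\Omega(X)$ and $C_0$. Perimetric regularity is also assumed in the recent heat flow version by Liu, Zhang and Zhu [9, Theorem 1.2(4)].

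The proof in [13] is the only earlier one known to us. It proceeds through:

- boundary Gaussian bounds for the Dirichlet heat kernel;
- bounds for the Green function and, by the Li–Yau inequality, for the gradients of its regularizations;
- a Gauss–Green inequality, proved by one-sided approximation of sets of finite perimeter;
- a boundary integral estimate, applied together with the boundary continuity theorem of [12].

### What is new

We replace all four steps with the proposition in Section 3. The proof does not use perimetric regularity, and the constant does not involve $\mathfrak m(\Omega)$, $\operatorname{Per}_\Omega(X)$ or $C_0$. Thus the theorem above contains [13, Theorem 1.8]. No result of [9], [12] or [13] is used.

The idea can be seen in the half-space $\{x_n>0\}\subset\mathbb R^n$. Lipschitz data vanishing at the origin lie below a multiple of the cone $|x|$. The cone is not superharmonic, but its Laplacian is at most $(n-1)/x_n$. A function of $x_n$ alone therefore corrects it:
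$$
\Delta\Big(|x|+(n-1)\,x_n\ln\frac1{x_n}\Big)=\frac{n-1}{|x|}-\frac{n-1}{x_n}\le0 .
$$
In general we replace $x_n$ by the distance to the exterior ball. The inequality $x_n\le|x|$ becomes the triangle inequality. Only upper bounds for Laplacians of distance functions are needed, and a lower Ricci bound supplies these.

Barriers depending on the distance to an exterior ball are classical [3, Section 14.1]. On RCD spaces they are applied in [9, 12, 13] to functions that vanish on the boundary. The point here is that such a barrier can absorb the unbounded Laplacian of the cone itself. No smoothing of the data, iteration over scales or representation formula is then required.

## 2. Background

Let $\operatorname{Lip}_c(\Omega)$ denote the Lipschitz functions with compact support in $\Omega$. Its closure in $W^{1,2}(X)$ is $W^{1,2}_0(\Omega)$. For $v\in W^{1,2}(\Omega)$ and $h\in L^1_{\rm loc}(\Omega)$, the inequality $\Delta v\le h$ means
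$$
-\int_\Omega\langle\nabla v,\nabla\eta\rangle\,d\mathfrak m\le\int_\Omega h\eta\,d\mathfrak m\qquad\text{for all }0\le\eta\in \operatorname{Lip}_c(\Omega).
$$
The inequality $\Delta v\ge h$ is defined likewise. These inequalities can be added, because $\langle\nabla\cdot,\nabla\cdot\rangle$ is bilinear on an RCD space.

Besides first-order Sobolev calculus, we quote three published results. Put $\kappa=\sqrt{(N-1)K^-}$.

**(A) Laplacian comparison** (Gigli [4, Corollary 5.15]; see also [1]). *For $z\in X\setminus\Omega$ we have $|\nabla d_z|=1$ a.e. and*
$$
\Delta d_z\le \frac{N-1}{d_z}+\kappa\qquad\text{on }\Omega .
$$
For $K<0$ this follows from the usual bound $\kappa\coth\frac{\kappa d_z}{N-1}$ and the inequality $\coth t\le1+1/t$. The identity $|\nabla d_z|=1$ holds because $X$ is geodesic and the minimal weak upper gradient of a Lipschitz function equals its slope a.e. [2].

**(B) Subharmonicity** (Gigli–Nobili [6, Theorem 4.18], applied to the convex Lipschitz function $d_Y(\cdot,P)$). *If $u:\Omega\to Y$ is harmonic and $P\in Y$, then $d_Y(u,P)\in W^{1,2}(\Omega)$ and $\Delta\, d_Y(u,P)\ge0$.*

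**(C) Interior estimate** (Gigli [5, Theorem 1.1]; see also Mondino–Semola [10]). *There is $C=C(N,K^-D^2)$ such that, if $u:\Omega\to Y$ is harmonic, $0<\rho<D$, $B_{2\rho}(x)\subset\Omega$ and $P\in Y$, then the Lipschitz constant of $u$ on $B_\rho(x)$ satisfies*
$$
\operatorname{Lip}\big(u|_{B_\rho(x)}\big)\le\frac C\rho\,\sup_{B_{2\rho}(x)}d_Y(u,P).
$$
Gigli proves the stronger bound with an $L^2$ mean in place of the supremum.

All three results are also quoted without proof in [13], and none concerns boundary behaviour. In particular, (C) alone gives only $\operatorname{Lip}u=O(1/\delta)$ for a bounded harmonic map. We use it in the last step, exactly as [13] does.

We also need the chain rule and the weak maximum principle. We include their standard proofs.

**Lemma.**

(i) *Let $s$ be a Lipschitz function from $\Omega$ to a compact interval $I$, with $|\nabla s|=1$ a.e. and $\Delta s\le b$ for a constant $b$. If $\varphi\in C^2(I)$ and $\varphi'\ge0$, then*
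$$
\Delta\varphi(s)\le\varphi''(s)+b\,\varphi'(s).
$$

(ii) *Let $v\in W^{1,2}(\Omega)$ satisfy $\Delta v\ge0$. If $v\le g$ a.e. for some $0\le g\in W_0^{1,2}(\Omega)$, then $v\le0$ a.e.*

*Proof.* (i) If $0\le\eta\in\operatorname{Lip}_c(\Omega)$, then $\eta\varphi'(s)$ is also a nonnegative test function. Hence
$$
\begin{aligned}
-\int\langle\nabla\varphi(s),\nabla\eta\rangle\,d\mathfrak m
&=-\int\langle\nabla s,\nabla(\eta\varphi'(s))\rangle\,d\mathfrak m+\int\eta\,\varphi''(s)|\nabla s|^2\,d\mathfrak m\\
&\le\int\eta\,\big(b\varphi'(s)+\varphi''(s)\big)\,d\mathfrak m .
\end{aligned}
$$

(ii) Choose $g_j\in\operatorname{Lip}_c(\Omega)$ converging to $g$ in $W^{1,2}$. The functions $\min\{v^+,g_j^+\}$ have compact support in $\Omega$, are bounded in $W^{1,2}$, and converge to $v^+$ in $L^2$. Hence $v^+\in W_0^{1,2}(\Omega)$.

By density we may test $\Delta v\ge0$ with $v^+$, which gives $\int_\Omega|\nabla v^+|^2\,d\mathfrak m\le0$. The zero extension of $v^+$ thus has zero gradient on $X$. By the Sobolev-to-Lipschitz property of RCD spaces, it is a.e. constant. The constant is $0$ because $\mathfrak m(X\setminus\Omega)>0$. ∎

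## 3. The barrier

Define
$$
\omega(t)=t\ln\frac{2eD}{t}\quad(0<t\le2D),\qquad\omega(0)=0 .
$$
Then $\omega$ is continuous and $\omega'(t)=\ln(2D/t)\ge0$. The quotient $\omega(t)/t$ is decreasing and at least $1$. Given $R>0$, set
$$
a=N-1+2\kappa D,\qquad b=\frac{N-1}{R}+\kappa,\qquad M=1+a\,e^{2bD}.
$$
The number $M$ depends only on $N$, $K^-D^2$ and $D/R$.

**Proposition.** *Suppose that $\Omega$ has an exterior ball of radius $R$ at a point $p\in\partial\Omega$. Let $f\in W^{1,2}(\Omega)$ satisfy*
$$
\Delta f\ge0\qquad\text{and}\qquad f\le L\,d_p+g\quad\text{a.e.},
$$
*where $L\ge0$ and $0\le g\in W_0^{1,2}(\Omega)$. Then $f\le ML\,\omega(d_p)$ a.e. in $\Omega$.*

*Proof.* **Two distance functions.** Let $B_R(q)$ be the exterior ball at $p$. To keep the barrier Lipschitz, we move the vertex of the cone slightly into this ball. Fix $0<\varepsilon<\min\{R,D\}$, and let $z$ be the point at distance $\varepsilon$ from $p$ on a geodesic from $p$ to $q$. Then $d(z,q)=R-\varepsilon$. Put
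$$
r=d_z,\qquad s=d_q-(R-\varepsilon).
$$
On $\Omega$ we have $d_q\ge R$ and $d_p\le D$. The triangle inequality therefore gives
$$
\varepsilon\le s\le r\le d_p+\varepsilon\le2D\qquad\text{on }\Omega. \tag{2}
$$
Neither $z$ nor $q$ lies in $\Omega$. By (A) and (2),
$$
\Delta r\le\frac{N-1}{r}+\kappa\le\frac as,\qquad \Delta s\le\frac{N-1}{d_q}+\kappa\le b,\qquad|\nabla s|=1 . \tag{3}
$$

**The correction term.** Define $\varphi$ on $[0,2D]$ by
$$
\varphi(0)=0,\qquad\varphi'(t)=a\int_t^{2D}\frac{e^{b(\tau-t)}}{\tau}\,d\tau .
$$
We have
$$
0\le\varphi'(t)\le ae^{2bD}\ln(2D/t)=(M-1)\,\omega'(t).
$$
So $\varphi$ is well defined and nondecreasing, and
$$
0\le\varphi\le(M-1)\,\omega. \tag{4}
$$
It is smooth on $(0,2D]$, and differentiating the formula for $\varphi'$ gives
$$
\varphi''(t)+b\,\varphi'(t)=-\frac at. \tag{5}
$$

**Comparison.** The barrier is
$$
w=r+\varphi(s).
$$
Since $s$ takes values in $[\varepsilon,2D]$, the function $w$ is Lipschitz on $\Omega$ and belongs to $W^{1,2}(\Omega)$. By (3), (5) and Lemma (i),
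$$
\Delta w\le\frac as+\varphi''(s)+b\,\varphi'(s)=0 .
$$
Thus $v=f-L(w+\varepsilon)$ satisfies $\Delta v\ge0$. Moreover $w+\varepsilon\ge r+\varepsilon\ge d_p$, so $v\le g$. Lemma (ii) gives $v\le0$ a.e.

Finally, by (2), (4) and the monotonicity of $\omega$,
$$
w\le\omega(r)+(M-1)\,\omega(s)\le M\omega(d_p+\varepsilon).
$$
Hence $f\le ML\,\omega(d_p+\varepsilon)+L\varepsilon$ a.e. Letting $\varepsilon\to0$ along a sequence completes the proof. ∎

## 4. Proof of the theorem

Let $p\in\partial\Omega$, and put
$$
f=d_Y(u,u_0(p)),\qquad g=d_Y(u,u_0).
$$
By (B), $f\in W^{1,2}(\Omega)$ and $\Delta f\ge0$. By the boundary condition, $g\in W_0^{1,2}(\Omega)$. Since $u_0$ is $L$-Lipschitz, the triangle inequality gives $f\le Ld_p+g$.

The proposition applies. Since $u$ is continuous in $\Omega$, its conclusion holds everywhere:
$$
d_Y(u(y),u_0(p))\le ML\,\omega(d(y,p))\qquad\text{for all }y\in\Omega,\ p\in\partial\Omega. \tag{6}
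$$

Now fix $x\in\Omega$. The boundary $\partial\Omega$ is compact, and it is nonempty because $X$ is connected. Choose $p\in\partial\Omega$ with $d(x,p)=\delta:=\delta(x)$. Then $0<\delta\le D$.

The ball $B_\delta(x)$ is connected and does not meet $\partial\Omega$, so it lies in $\Omega$. On this ball $d_p\le2\delta$. Therefore (6) gives
$$
\sup_{B_\delta(x)}d_Y(u,u_0(p))\le ML\,\omega(2\delta)\le2ML\,\omega(\delta).
$$
Applying (C) with $\rho=\delta/2$ and $P=u_0(p)$, we obtain
$$
\operatorname{Lip}u(x)\le\operatorname{Lip}\big(u|_{B_{\delta/2}(x)}\big)\le\frac{2C}{\delta}\cdot2ML\,\omega(\delta)=4CML\,\ln\frac{2eD}{\delta}. \tag{7}
$$
This is (1), with $c=4CM$. ∎

## 5. Continuity up to the boundary

The proof in [13] takes as an input the global $C^{1-\varepsilon}$ regularity of [12, Theorem 1.5(B)]. Here a stronger statement follows from (6) and (7).

**Corollary.** *Under the assumptions of the theorem, extend $u$ to $\partial\Omega$ by $u_0$. Then*
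$$
d_Y(u(x),u(y))\le\max\{4C,5\}\,ML\,\omega(d(x,y))\qquad\text{for all }x,y\in\overline\Omega .
$$

*Proof.* Inequality (6) also holds for $y\in\partial\Omega$, since $u_0$ is $L$-Lipschitz and $\omega(t)\ge t$. Let $t=d(x,y)>0$.

If $t<\delta(x)/2$, then (7) gives
$$
d_Y(u(x),u(y))\le4CML\,t\ln\frac{2eD}{\delta(x)}\le4CML\,\omega(t).
$$

Otherwise, let $p\in\partial\Omega$ be a point nearest to $x$. Then $d(x,p)\le2t$ and $d(y,p)\le3t$. Since $\omega$ is increasing and $\omega(\tau)/\tau$ is decreasing, we have $\omega(d(x,p))\le2\omega(t)$ and $\omega(d(y,p))\le3\omega(t)$. Applying (6) at $x$ and at $y$ gives $d_Y(u(x),u(y))\le5ML\,\omega(t)$. ∎
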